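\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\overline z}}
\newcommand{\ol}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Partial Cauchy data: a short proof]
{A short proof of uniqueness from partial Cauchy data for
second-order elliptic operators in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imanuvilov, Uhlmann and Yamamoto proved that the Cauchy data on any open
part of the boundary of a plane domain determine a second-order elliptic
operator with complex lower order coefficients, up to a change of
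variables, a conformal factor and a gauge. We give a short proof which
uses no complex geometrical optics solutions, no stationary phase and no
boundary determination. One elementary Carleman estimate shows that the
map between solutions with equal Cauchy data is local. This yields both
the change of variables and the gauge.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a smooth bounded domain, possibly
multiply connected, with outer unit normal $\nu$. Measurements are made
on a non-empty relatively open set $\tG\subset\partial\Omega$, and
$\Gamma_0=\partial\Omega\setminus\tG$ is inaccessible. We write
$z=x_1+ix_2$, fix $\alpha\in(0,1)$, and study the operators
$$
L=\Delta_g+X+q,\qquad X=2A\dz+2B\db .
$$
Here $g$ is a Riemannian metric on $\ol\Omega$ with Laplace--Beltrami
operator $\Delta_g$, the functions $A,B,q$ are complex-valued, and
\begin{equation}\label{reg}
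g\in C^{7+\alpha}(\ol\Omega),\qquad A,B\in C^{5+\alpha}(\ol\Omega),
\qquad q\in C^{4+\alpha}(\ol\Omega).
\end{equation}
With $\partial_{\nu_g}=\sqrt{\det g}\,\sum g^{jk}\nu_k\partial_{x_j}$,
the partial Cauchy data of $L$ are
$$
\mathcal C(L,\tG)=\bigl\{(u|_{\tG},\partial_{\nu_g}u|_{\tG}):\
u\in H^1(\Omega),\ Lu=0\text{ in }\Omega,\ u|_{\Gamma_0}=0\bigr\}.
$$
Zero is allowed to be a Dirichlet eigenvalue.

Three operations on $L$ leave these data unchanged.

(i) $L\mapsto\theta^{-1}L\theta$, where
$\theta\in C^{6+\alpha}(\ol\Omega)$ is complex-valued and has no zeros,
and $\theta=1$, $\partial_\nu\theta=0$ on $\tG$.

(ii) $L\mapsto\beta^{-1}L$, where $\beta\in C^{7+\alpha}(\ol\Omega)$ is
positive. The new metric is $\beta g$.

(iii) $L\mapsto F_*L$, where $F$ is a $C^{8+\alpha}$ diffeomorphism of
$\ol\Omega$ with $F=\mathrm{Id}$ on $\tG$, and
$(F_*L)u=(L(u\circ F))\circ F^{-1}$. The new metric is $F_*g$.

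Indeed, a solution $u$ is replaced by $\theta^{-1}u$, $u$ and
$u\circ F^{-1}$ respectively, and the flux $\partial_{\nu_g}u\,d\sigma$
is independent of the coordinates and of the conformal factor.

Let $L_j=\Delta_{g_j}+X_j+q_j$, $j=1,2$, satisfy (\ref{reg}). Our purpose
is to give a new proof of the main result of Imanuvilov, Uhlmann and
Yamamoto \cite[Theorem 1.1]{IUY}.

\begin{theorem}\label{general}
Assume that $g_1-\widetilde\beta g_2$ and
$\partial_\nu(g_1-\widetilde\beta g_2)$ vanish on $\tG$ for some positive
$\widetilde\beta\in C^{7+\alpha}(\ol\Omega)$. Then
$\mathcal C(L_1,\tG)=\mathcal C(L_2,\tG)$ if and only if there are
$\theta,\beta,F$ as in {\rm(i)--(iii)} such that
\begin{equation}\label{concl}
L_2=\theta^{-1}K\theta,\qquad K=\beta^{-1}F_*L_1 .
\end{equation}
\end{theorem}

\noindent{\bf Remark.} In \cite{IUY} the gauge is written
$\theta=e^\eta$ with $\eta=\partial_\nu\eta=0$ on $\tG$. The two forms
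are equivalent when $\Omega$ is simply connected and $\tG$ is connected.
In general $\eta$ has to be read modulo $2\pi i$. For example, let
$\Omega$ be an annulus and $\tG$ a short arc, and let $\theta$ equal $1$
near $\tG$ and have winding number one around the hole. Then
$L_1=\Delta$ and $L_2=\theta^{-1}\Delta\theta$ have the same data. The
relation $L_2=e^{-\eta}Ke^\eta$ would force $K=\Delta$ and
$d\eta=d\theta/\theta$, which no single-valued $\eta$ satisfies. Also,
\cite{IUY} removes the closure of $\tG$ in defining $\Gamma_0$, but
assumes, as we do, that the data on $\tG$ fix the whole trace.
\medskip

We first treat the case where the principal parts agree.

\begin{theorem}\label{fixed}
If $g_1=g_2$ and $\mathcal C(L_1,\tG)=\mathcal C(L_2,\tG)$, then
$L_2=\theta^{-1}L_1\theta$ with $\theta$ as in {\rm(i)}.
\end{theorem}

This contains \cite[Theorem 1.3]{IUY}, from which the applications to
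magnetic Schr\"odinger operators and to convection terms are derived
there.

\begin{corollary}
If $g_1=g_2=I$ and $\mathcal C(L_1,\tG)=\mathcal C(L_2,\tG)$, then
$A_1=A_2$ and $B_1=B_2$ on $\tG$, and the functions
$q_j-2\dz A_j-A_jB_j$ and $q_j-2\db B_j-A_jB_j$ do not depend on $j$.
\end{corollary}

\begin{proof}
Theorem \ref{fixed} gives $A_2=A_1+2\db\theta/\theta$ and
$B_2=B_1+2\dz\theta/\theta$, with $\nabla\theta=0$ on $\tG$. Write
$$
L_j=(2\dz+B_j)(2\db+A_j)+q_j-2\dz A_j-A_jB_j .
$$
Conjugation by $\theta$ takes the two first-order factors of $L_1$ to
those of $L_2$, so the remainders agree. Now repeat the argument with the
factors in the other order.
\end{proof}

The subject goes back to Calder\'on \cite{C}. For full data in the
plane, see \cite{N,AP} for conductivities and \cite{Bu} for complex
potentials. Partial data for potentials were treated in \cite{IUY0}.
Magnetic potentials on a known Riemann surface were recovered in
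\cite{GTz} from full data and in \cite{Tz} from partial data. These
proofs rest on complex geometrical optics solutions. In \cite{IUY} one
constructs holomorphic Morse phases which are real on $\Gamma_0$, expands
the solutions to second order in the inverse of the large parameter, and
computes their interactions by stationary phase in the interior and on
the boundary.

Several new methods appeared in 2026. Linear phases are used in \cite{F}
for full data in the plane, and in \cite{FK} for partial data in
dimensions $n\ge3$. Bounded scalar conductivities in the plane are
recovered from partial data in \cite{H}. The anisotropic problem for
$n\ge3$ is solved in \cite{O}, and with lower order terms in \cite{CFKU},
by continuing a mixed Green kernel across hypersurfaces of the product
manifold. For $n=2$, \cite{CFKU} recovers the potential when the metric
and the magnetic potential are given. None of these results contains
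Theorem \ref{general}, and none is used below.

Our argument runs as follows. Equality of the data defines a linear map
$T$ from solutions of $L_1$ to solutions of $L_2$. For a vector $\Phi$ of
harmonic functions, a Carleman estimate bounds $Tu(p)$ by the $L^2$ norm
of $e^{-k\cdot\Phi}u$, with a constant of polynomial growth in $k$. The
main step, Proposition \ref{local}, says that a functional with such
bounds lives on the zero set of $\Phi$. We apply it twice, once to find
$\theta$ and once to find $F$. The critical points of the weights need no
attention, and no asymptotic expansion is computed.

Some of the ingredients are borrowed. The idea of viewing $Tu(p)$ as a
functional of $u$ and shrinking its support is that of \cite{O}; see
\cite[\S1.4]{CFKU}. The way we shrink it is modelled on P\'olya's theorem
on carriers of analytic functionals \cite[\S4.5]{Ho1}. The Carleman
estimate is a variant of the one in \cite[\S2]{IUY}, with the same kind
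of auxiliary weight. Harmonic functions of two metrics were compared
through Carleman estimates in \cite[\S6]{IUY} and \cite{CLT}. The passage
from harmonic functions to the map $F$ is the Poisson embedding of
\cite{LLS}; see also \cite{LU}.

Section 2 contains the Carleman estimate and Section 3 the localization
principle. The map $T$ is introduced in Section 4. Theorems \ref{fixed}
and \ref{general} are proved in Sections 5 and 6. The Appendix, which is
independent of the other proofs, supplies routine facts of Runge type.

\section{Carleman estimate}

\noindent{\bf Notations.} In Sections 2, 3 and 7, $M\subset\R^2$ is a
smooth bounded domain and $\omega$ is an open disc with
$\ol\omega\subset M$. We put $N=M\setminus\ol\omega$ and
$\Sigma=\partial\omega$. The operator $L=\Delta_g+X+q$ has
$g\in C^{1,1}(\ol M)$ and bounded $X,q$. If $X$ is Lipschitz, the
transpose of $L$ for the Riemannian measure $dV$,
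$$
L^t=\Delta_g-X+q-\operatorname{div}_gX,
$$
is of the same type. We write $\|\cdot\|$ for the norm of $L^2(N,dV)$,
and $\jb{k}=1+|k|$. Recall that $W^{2,4}(N)\subset C^1(\ol N)$, and set
\begin{align*}
\mathcal V&=\{v\in W^{2,4}(N): v|_{\partial M}=0\},\qquad
\mathcal S(L)=\{u\in\mathcal V: Lu=0\},\\
\mathcal D&=\{v\in H^2(N): v|_{\partial N}=0,\ \nabla v|_\Sigma=0\},\\
\mathcal W(g)&=\{\varphi\in W^{2,4}(N;\R):\Delta_g\varphi=0,\
\partial_{\nu_g}\varphi|_{\partial M}=0\}.
\end{align*}
The elements of $\mathcal W(g)$ are called {\it weights}. They form a
vector space containing the constants.

We use the following classical results.

{\it Elliptic theory} \cite{GT,Gr}. We need $L^r$ and Schauder
regularity, Hopf's lemma, and the Fredholm alternative for the Dirichlet
problem. We also need unique solvability in $W^{2,4}(N)$ for $\Delta_g$
with Dirichlet data on $\Sigma$ and Neumann data on $\partial M$.

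{\it Unique continuation} \cite[\S17.2]{Ho2}. An $H^2_{\rm loc}$ solution
of $Lu=0$ in a domain is zero if it vanishes on a non-empty open subset,
or if its Cauchy data vanish on a boundary arc.

{\it Isothermal coordinates} \cite[Chapter II]{V}. There is an
orientation preserving $C^{2+\alpha}$ diffeomorphism $\zeta$ of $\ol M$
onto the closure of a domain in $\C$ such that $g=\mu|d\zeta|^2$ with
$\mu>0$.

\begin{proposition}\label{carleman}
There is a constant $C$ such that for all $\varphi\in\mathcal W(g)$ and
all $v\in\mathcal D$
$$
\|e^\varphi v\|+\|e^\varphi\nabla v\|+\|e^\varphi\Delta_gv\|
\le C\|e^\varphi Lv\| .
$$
\end{proposition}

\begin{proof}
Pass to isothermal coordinates and multiply $L$ by $\mu$. Then $g$ is
Euclidean, and $\partial N$ is of class $C^{2+\alpha}$, with bounded
curvature $\kappa$.

Let $\phi,v\in C^2(\ol N)$ be real with $v|_{\partial N}=0$, and put
$H=2e^\phi\dz v$, so that $|H|=e^\phi|\nabla v|$. Expanding the squares
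and using $\det DH=|\dz H|^2-|\db H|^2$, we get
\begin{align*}
e^{2\phi}|\Delta v|^2&=4|\db H-H\db\phi|^2\\
&=4|\dz H+H\dz\phi|^2-4\det DH-2\nabla\phi\cdot\nabla|H|^2 .
\end{align*}
On $\partial N$ the function $H$ is a real multiple of $\nu_1-i\nu_2$.
Hence
$$
2\int_N\det DH\,dx=\int_{\partial N}\operatorname{Im}(\ol H\,dH)
=-\int_{\partial N}\kappa|H|^2d\sigma ,
$$
and an integration by parts gives
\begin{equation}\label{c1}
\|e^\phi\Delta v\|^2\ge2\int_N\Delta\phi\,e^{2\phi}|\nabla v|^2dx
+2\int_{\partial N}(\kappa-\partial_\nu\phi)e^{2\phi}|\nabla v|^2d\sigma .
\end{equation}
Next, with $V=e^\phi v$ we have
$e^{2\phi}|\nabla v|^2=|\nabla V-V\nabla\phi|^2
\ge-2\nabla\phi\cdot\nabla(V^2)$, so
\begin{equation}\label{c2}
\|e^\phi\nabla v\|^2\ge2\int_N\Delta\phi\,e^{2\phi}|v|^2dx .
\end{equation}
By density, and by adding real and imaginary parts, (\ref{c1}) and
(\ref{c2}) hold for real $\phi\in W^{2,4}(N)$ and complex
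$v\in H^2(N)\cap H^1_0(N)$.

Let $\psi$ solve $\Delta\psi=1$ in $N$, $\partial_\nu\psi=-1$ on
$\partial M$, $\psi=0$ on $\Sigma$. Take $v\in\mathcal D$ and
$\phi=\varphi+s\psi$ with $s\ge\max|\kappa|$. The boundary integrand in
(\ref{c1}) is zero on $\Sigma$ and nonnegative on $\partial M$. Therefore
$$
\|e^\phi\Delta v\|\ge\sqrt{2s}\,\|e^\phi\nabla v\|\ge2s\|e^\phi v\| .
$$
Fix $s$, independently of $\varphi$, so large that this implies
$\|e^\phi(Xv+qv)\|\le\frac12\|e^\phi\Delta v\|$. Then
$\|e^\phi\Delta v\|\le2\|e^\phi Lv\|$. Since $s\psi$ is a fixed bounded
function, the result follows.
\end{proof}

The estimate has a pointwise form, which improves where the weight is
steep.

\begin{proposition}\label{point}
For each compact $Q\subset N$ there is a constant $C$ such that for all
$\varphi\in\mathcal W(g)$, $v\in\mathcal D$ and $x\in Q$
$$
e^{\varphi(x)}|v(x)|\le C\jb{\nabla\varphi(x)}^{-3/4}\|e^\varphi Lv\| .
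$$
\end{proposition}

\begin{proof}
We keep the isothermal coordinates and assume $\|e^\varphi Lv\|\le1$. Let
$U_3\Subset U_2\Subset U_1\subset N$ be discs centered at $x$, with radii
depending only on $Q$. In $U_1$ write $\varphi=\operatorname{Re}\Psi$
with $\Psi$ holomorphic, so that $|\Psi'|=|\nabla\varphi|$. Put
$$
a=e^\Psi v,\qquad b=e^\Psi\dz v,\qquad \widetilde b=e^\Psi\dz\ol v .
$$
By Proposition \ref{carleman}, these functions and their $\db$
derivatives are bounded in $L^2(U_1)$, uniformly in $\varphi,v,x$. By
interior regularity for $\db$ they are bounded in
$H^1(U_2)\subset L^8(U_2)$. Since $|\db a|=|\widetilde b|$, it follows in
the same way that $a$ is bounded in
$W^{1,8}(U_3)\subset C^{3/4}(\ol{U_3})$. Consequently $\Psi'a=\dz a-b$ is
bounded in $L^8(U_3)$.

Let $t=|a(x)|$. Then $t\le C$, and we may assume $t>0$. By the H\"older
bound, $|a|\ge t/2$ on a disc in $U_3$ with center $x$ and radius
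$r=ct^{4/3}$. As $|\Psi'|^8$ is subharmonic,
$$
C\ge\|\Psi'a\|_{L^8(U_3)}\ge\tfrac t2(\pi r^2)^{1/8}|\Psi'(x)|
=c'\,t^{4/3}|\nabla\varphi(x)| .
$$
Thus $t\le C\jb{\nabla\varphi(x)}^{-3/4}$.
\end{proof}

\section{Localization of functionals}

\begin{proposition}\label{local}
Let $X$ be Lipschitz, let $\Phi:\ol N\to\R^m$ have components in
$\mathcal W(g)$, and put $Z=\Phi^{-1}(0)$. Let $\lambda$ be a linear
functional on $\mathcal S(L)$ such that
$$
|\lambda(u)|\le\Lambda(k)\|e^{-k\cdot\Phi}u\|
\qquad\text{for all }u\in\mathcal S(L),\ k\in\R^m .
$$
{\bf A)} If $Z=\emptyset$ and $\Lambda(k)=C\jb k^2$, then $\lambda=0$.

\noindent{\bf B)} If $Z=\{p\}$ with $p\in N$, $D\Phi(p)$ is injective, and
$$
\Lambda(k)=C\jb k\,\jb{\nabla(k\cdot\Phi)(p)}^{-3/4},
$$
then $\lambda(u)=0$ whenever $u(p)=0$.
\end{proposition}

\begin{proof}
In both cases $\Lambda(k)\le C\jb k^2$. By the Hahn--Banach theorem there
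are $f_k\in L^2(N)$ with
$$
\lambda(u)=\int_Nf_ku\,dV\quad(u\in\mathcal S(L)),\qquad
\|e^{k\cdot\Phi}f_k\|\le\Lambda(k).
$$
The difference $f_k-f_0$ annihilates $\mathcal S(L)$. By Proposition
\ref{runge} A), it equals $L^tw_k$ for some $w_k\in\mathcal D$, and we
take $w_0=0$. For $|k-l|\le1$ the factors $e^{k\cdot\Phi}$ and
$e^{l\cdot\Phi}$ are comparable, so
\begin{equation}\label{step}
\|e^{k\cdot\Phi}L^t(w_k-w_l)\|\le C(\Lambda(k)+\Lambda(l)) .
\end{equation}
Proposition \ref{carleman}, applied to $L^t$, then gives
\begin{equation}\label{step2}
\|e^{k\cdot\Phi}(w_k-w_l)\|\le C\jb k^2\qquad(|k-l|\le1).
\end{equation}

We let $k$ tend to infinity along rays. For a unit vector $\xi\in\R^m$
put $U_\xi=\{x\in\ol N:\xi\cdot\Phi(x)>0\}$. These relatively open sets
cover $\ol N\setminus Z$. If $\xi\cdot\Phi\ge\epsilon>0$ on a compact set
$Q\subset\ol N$, then for $n=0,1,2,\dots$
$$
\|f_{n\xi}\|_{L^2(Q)}+\|w_{(n+1)\xi}-w_{n\xi}\|_{L^2(Q)}
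\le C\jb n^2e^{-n\epsilon}.
$$
Hence $f_{n\xi}\to0$ and $w_{n\xi}$ converges in $L^2(Q)$. The limit does
not depend on the ray. Indeed, if also $\xi'\cdot\Phi\ge\epsilon$ on $Q$,
then $k\cdot\Phi\ge n\epsilon$ on $Q$ for all $k$ in the segment from
$n\xi$ to $n\xi'$. Dividing the segment into $2n$ equal steps and using
(\ref{step2}), we find
$$
\|w_{n\xi}-w_{n\xi'}\|_{L^2(Q)}\le Cn^3e^{-n\epsilon}\to0 .
$$
So there is a single function $w\in L^2_{\rm loc}(\ol N\setminus Z)$ with
$w=\lim_nw_{n\xi}$ in each $U_\xi$.

For $v\in\mathcal V$, Green's formula gives
$\int w_kLv\,dV=\int(f_k-f_0)v\,dV$. If $v$ is supported in $U_\xi$, we
can put $k=n\xi$ and let $n\to\infty$. A partition of unity then shows
that
\begin{equation}\label{limit}
\int_Nf_0v\,dV=-\int_NwLv\,dV
\qquad\text{for all $v\in\mathcal V$ vanishing near $Z$.}
\end{equation}
If $Z$ is empty, we take $v\in\mathcal S(L)$ and obtain A).

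To prove B) we estimate $w$ near $p$. By (\ref{step}) and Proposition
\ref{point}, $w_{n\xi}$ converges locally uniformly in $N\cap U_\xi$.
Thus $w$ is continuous in $N\setminus Z$, and the limits hold pointwise
there. For $y\ne p$ close to $p$ choose $\xi=\Phi(y)/|\Phi(y)|$. Since
$\Phi$ is $C^1$ and $D\Phi(p)$ is injective, we have
$|\Phi(y)|\ge c|y-p|$ and
$$
\nabla(\xi\cdot\Phi)(x)\cdot(y-p)=|\Phi(y)|+o(|y-p|)
\qquad\text{for }x=p\text{ and }x=y .
$$
So $|\nabla(\xi\cdot\Phi)|\ge c/2$ at both points. The bound at $p$ gives
$\Lambda(n\xi)\le C\jb n^{1/4}$. The bound at $y$, with (\ref{step}) and
Proposition \ref{point}, gives
\begin{align*}
|w(y)|&\le\sum_{n\ge0}|w_{(n+1)\xi}(y)-w_{n\xi}(y)|\\
&\le C\sum_{n\ge0}\jb n^{-3/4}\jb n^{1/4}e^{-n|\Phi(y)|}
\le C|y-p|^{-1/2}.
\end{align*}

Now let $u\in\mathcal S(L)$ vanish at $p$. Choose $\chi_r$ equal to $0$
for $|y-p|\le r$ and to $1$ for $|y-p|\ge2r$, with
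$|\nabla^j\chi_r|\le Cr^{-j}$ for $j\le2$. Then $L(\chi_ru)$ is supported
in $r\le|y-p|\le2r$. It is $O(r^{-1})$, because $u=O(r)$ and
$\nabla u=O(1)$ there. By (\ref{limit}),
$$
\Bigl|\int_Nf_0\chi_ru\,dV\Bigr|\le Cr^{-1/2}\,r^{-1}\,r^2=Cr^{1/2}.
$$
Letting $r\to0$ we get $\lambda(u)=0$.
\end{proof}

\section{Transfer of solutions}

In this section we assume that $\mathcal C(L_1,\tG)=\mathcal C(L_2,\tG)$
and that $g_1-g_2$ vanishes on $\tG$ together with its first derivatives.

Fix a short open arc $\gamma$ with $\ol\gamma\subset\tG$. Take a small
function $h\in C^\infty(\partial\Omega)$ which is positive on $\gamma$ and
zero elsewhere, and attach a cap to $\Omega$:
$$
E=\{x+t\nu(x):x\in\gamma,\ 0<t<h(x)\},\qquad M=\Omega\cup\gamma\cup E .
$$
Choose a disc $\omega$ with $\ol\omega\subset E$. Then
$E'=E\setminus\ol\omega$ is connected, and $N=\Omega\cup\gamma\cup E'$.

Extend the coefficients of $L_1$ to $\ol M$ with the same regularity, and
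set $L_2=L_1$ in $E$. Both metrics are then in $C^{1,1}(\ol M)$, the
field $X_1$ is Lipschitz, and $X_2,q_1,q_2$ are bounded. No further
regularity of the extensions will be used. In particular, $X_2$ and $q_2$
may jump across $\gamma$.

Let $u\in\mathcal S(L_1)$. Its trace on $\partial\Omega$ vanishes outside
$\gamma$. Hence there is $u_2\in H^1(\Omega)$ with $L_2u_2=0$ which has
the same trace on $\partial\Omega$ as $u$ and the same conormal
derivative on $\tG$. It is unique by unique continuation. By elliptic
regularity $u_2-u\in W^{2,4}(\Omega)$, and this difference vanishes on
$\tG$ with its gradient. Setting $Tu=u_2$ in $\Omega$ and $Tu=u$ in $E'$,
we obtain a linear map
$$
T:\mathcal S(L_1)\to\mathcal S(L_2).
$$
Put $d(x)=\operatorname{dist}(x,\omega)$ and
$R_\delta=\{x:0<d(x)<3\delta\}$.

\begin{proposition}\label{transfer}
For every $p\in N$ there are $\delta_0,C>0$ with the following property.
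If $0<\delta\le\delta_0$, $u\in\mathcal S(L_1)$,
$\varphi\in\mathcal W(g_2)$ and $\varphi(p)=0$, then
$$
|Tu(p)|\le C\delta^{-1}\bigl(\delta^{-1}+\|\nabla\varphi\|_{L^\infty}\bigr)
\jb{\nabla\varphi(p)}^{-3/4}\|e^{-\varphi}u\|_{L^2(R_\delta)} .
$$
\end{proposition}

\begin{proof}
Choose $\delta_0<1$ with $R_{\delta_0}\subset E'\setminus\{p\}$. Let
$\chi=0$ for $d\le\delta$ and $\chi=1$ for $d\ge2\delta$, with
$|\nabla^j\chi|\le C\delta^{-j}$ for $j\le2$. Then
$\chi Tu\in\mathcal D$, and $L_2(\chi Tu)=[L_1,\chi]u$ is supported in
$R'=\{\delta\le d\le2\delta\}$. Proposition \ref{point} for $L_2$ and the
weight $-\varphi$ gives
$$
|Tu(p)|\le C\jb{\nabla\varphi(p)}^{-3/4}
\bigl(\delta^{-1}\|e^{-\varphi}\nabla u\|_{L^2(R')}
+\delta^{-2}\|e^{-\varphi}u\|_{L^2(R')}\bigr).
$$
For real $\rho\in C^1_0(N)$, testing $L_1u=0$ with $\rho^2\ol u$ yields
Caccioppoli's inequality
$\|\rho\nabla u\|\le C\|(|\rho|+|\nabla\rho|)u\|$. It remains to apply it
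with $\rho=e^{-\varphi}\widetilde\chi$, where
$\widetilde\chi\in C_0^\infty(R_\delta;[0,1])$ equals $1$ on $R'$ and
$|\nabla\widetilde\chi|\le C\delta^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{fixed}}

We use the construction of Section 4 with $g_1=g_2=g$. Fix $p\in N$.
Proposition \ref{runge} D), applied to the real and imaginary parts of an
isothermal coordinate, gives two weights whose gradients at $p$ are
independent. After subtracting constants they have an isolated common
zero at $p$. By Proposition \ref{runge} C) and compactness, we can add
finitely many weights vanishing at $p$ so that no other common zero
remains in $\ol N$. Let $\Phi$ be the vector of all these weights.

Take $\delta=\delta_0$ and $\varphi=k\cdot\Phi$ in Proposition
\ref{transfer}. It shows that $\lambda(u)=Tu(p)$ satisfies the hypothesis
of Proposition \ref{local} B) for $L=L_1$. Thus $u(p)=0$ implies
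$Tu(p)=0$. Since $p$ was arbitrary, there is a function $\vartheta$ on
$N$ with
$$
Tu=\vartheta u\qquad\text{for all }u\in\mathcal S(L_1).
$$
By Proposition \ref{runge} B), near each point we can write
$\vartheta=Tu/u$ with a solution $u$ that has no zeros there. Hence
$\vartheta\in C^1(N)\cap C^2(\Omega)$ and $\vartheta=1$ in $E'$. In
particular $\vartheta=1$ and $\nabla\vartheta=0$ on $\gamma$.

In $\Omega$ the operator $u\mapsto L_2(\vartheta u)-\vartheta L_1u$ has
order at most one and annihilates $\mathcal S(L_1)$. By Proposition
\ref{runge} B) its coefficients vanish. For the first-order coefficients
this reads
$$
\nabla\vartheta=\vartheta Y,\qquad
Y=\tfrac12\,g\,(X_1-X_2)\in C^{5+\alpha}(\ol\Omega;\C^2).
$$
So $\vartheta=\exp\int Y\cdot dx$ along any curve in $\Omega$ issuing from
$\gamma$. It follows that $\vartheta$ extends to a function in
$C^{6+\alpha}(\ol\Omega)$ without zeros. With $\theta=1/\vartheta$ we have
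$L_2=\theta^{-1}L_1\theta$, and $\theta=1$, $\partial_\nu\theta=0$ on
$\gamma$. The next proposition, with $F=\mathrm{Id}$ and $\beta=1$,
finishes the proof of the theorem.

\begin{proposition}\label{arc}
Let $\mathcal C(L_1,\tG)=\mathcal C(L_2,\tG)$. Suppose that
{\rm(\ref{concl})} holds, where $\theta,\beta,F$ satisfy
{\rm(i)--(iii)} with $\tG$ replaced by an open arc $\gamma\subset\tG$.
Then they satisfy {\rm(i)--(iii)} for $\tG$ itself.
\end{proposition}

\begin{proof}
By continuity we need only consider points $x\in\tG\setminus\ol\gamma$.
Take $f\in C_0^\infty(\tG\setminus\ol\gamma)$ with $f(x)=1$. The problem
$$
L_1u_1=0\text{ in }\Omega,\qquad u_1|_{\partial\Omega}=f+\widetilde f
$$
is solvable if
$\int_{\partial\Omega}(f+\widetilde f)\,\partial_{\nu_{g_1}}w\,d\sigma=0$
for all $w$ in the finite-dimensional Dirichlet kernel of $L_1^t$. By
unique continuation, $w\mapsto\partial_{\nu_{g_1}}w|_\gamma$ is injective
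on this kernel. So the conditions hold for a suitable
$\widetilde f\in C_0^\infty(\gamma)$.

Let $u_2$ solve $L_2u_2=0$ with the same trace as $u_1$ and the same
Cauchy data on $\tG$. The functions $u_1\circ F^{-1}$ and $\theta u_2$ are
annihilated by $K$ and have the same Cauchy data on $\gamma$. Hence
$u_1=(\theta u_2)\circ F$ on $\ol\Omega$. As
$F(x)\in\partial\Omega\setminus\gamma$, evaluation at $x$ gives
$1=\theta(F(x))f(F(x))$. The support of $f$ can be arbitrarily small, so
$F(x)=x$ and $\theta(x)=1$.

Thus $F=\mathrm{Id}$ and $\theta=1$ on $\tG$. Consequently, on $\tG$,
$$
\partial_{\nu_{g_2}}u_2=\partial_{\nu_{g_1}}u_1
=\partial_{\nu_{g_2}}(\theta u_2).
$$
Since $u_2(x)=1$, we get $\partial_{\nu_{g_2}}\theta(x)=0$, and therefore
$\nabla\theta(x)=0$.
\end{proof}

\section{Proof of Theorem \ref{general}}

The sufficiency of (\ref{concl}) was checked in the Introduction. Suppose
that the data agree. After replacing $L_2$ by $\widetilde\beta^{-1}L_2$
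we are in the situation of Section 4.

\medskip\noindent{\it Step 1. Construction of $F$.}
Let $\mathcal P$ be the set of pairs
$(\varphi_1,\varphi_2)\in\mathcal W(g_1)\times\mathcal W(g_2)$ with
$\varphi_1=\varphi_2$ on $\Sigma$. Every weight of either metric occurs
in such a pair, by solvability of the mixed problem. Give
$\R^{\mathcal P}$ the product topology and define
$$
I_j:\ol N\to\R^{\mathcal P},\qquad
I_j(x)=\bigl(\varphi_j(x)\bigr)_{(\varphi_1,\varphi_2)\in\mathcal P}.
$$
These maps are continuous, and injective by Proposition \ref{runge} C).
They are therefore homeomorphisms onto their compact images. We claim
that the images coincide.

Let $p\in N$ and suppose that $I_2(p)\notin I_1(\ol N)$. By compactness,
finitely many pairs suffice to distinguish $I_2(p)$ from every point of
$I_1(\ol N)$. Subtract the constant $\varphi_2(p)$ from both members of
each of these pairs. We obtain vectors $\Phi_j$ of $g_j$-weights such that
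$$
\Phi_1=\Phi_2\text{ on }\Sigma,\qquad\Phi_2(p)=0,\qquad
\Phi_1\text{ has no zero in }\ol N .
$$
Apply Proposition \ref{transfer} with $\varphi=k\cdot\Phi_2$ and
$\delta=\delta_0/\jb k$. On $R_\delta$ we have
$|k\cdot(\Phi_1-\Phi_2)|\le C|k|\delta\le C$. Hence
$$
|Tu(p)|\le C\jb k^2\|e^{-k\cdot\Phi_1}u\| ,
$$
and Proposition \ref{local} A) shows that $Tu(p)=0$ for all
$u\in\mathcal S(L_1)$.

The points $p$ under consideration form an open set. If it were not
empty, unique continuation would give $T=0$. This contradicts Proposition
\ref{runge} B), because $Tu=u$ in $E'$. So $I_2(N)\subset I_1(\ol N)$, and
by continuity $I_2(\ol N)\subset I_1(\ol N)$.

For the opposite inclusion keep the extended metrics, which alone
determine $I_1$ and $I_2$. Extend $X_2,q_2$ to $\ol M$ with their own
regularity, use these extensions for both operators in $E$, and exchange
the indices. This proves the claim.

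Thus $F=I_2^{-1}\circ I_1$ is a homeomorphism of $\ol N$, and
\begin{equation}\label{pull}
F=\mathrm{Id}\text{ on }\Sigma,\qquad
\varphi_2\circ F=\varphi_1\quad\text{for all }
(\varphi_1,\varphi_2)\in\mathcal P .
\end{equation}
It maps $N$ onto $N$ by invariance of domain. It preserves orientation
because it fixes the boundary circle $\Sigma$ pointwise.

\medskip\noindent{\it Step 2. $F$ is conformal and fixes $\gamma$.}
Let $\zeta_j$ be an isothermal coordinate for $g_j$ on $\ol M$, and put
$\Xi=\zeta_2\circ F$. By Proposition \ref{runge} D), near each point of
$N$ the real and imaginary parts of $\zeta_2$ and $\zeta_2^2$ are uniform
limits of $g_2$-weights. By (\ref{pull}), both $\Xi$ and $\Xi^2$ are then
$g_1$-harmonic in $N$. In the coordinate $z=\zeta_1$ we get
$$
0=\dz\db(\Xi^2)=2\,\dz\Xi\,\db\Xi .
$$
The first factor is holomorphic and the second is antiholomorphic, so one
of them vanishes identically. Since $F$ preserves orientation, $\Xi$ is
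holomorphic. It is also injective, so $F:(N,g_1)\to(N,g_2)$ is a
conformal diffeomorphism.

In $E'$ the metrics agree. Hence $\Xi-\zeta_2$ is holomorphic there, and
it vanishes continuously on $\Sigma$. Its extension by zero to $\omega$
is holomorphic by Morera's theorem, so it is identically zero. Thus
$F=\mathrm{Id}$ on $\ol{E'}\supset\gamma$, and $F$ maps
$\Omega=N\setminus\ol{E'}$ onto itself.

\medskip\noindent{\it Step 3. Regularity of $F$.}
The harmonic functions $\zeta_j$ are locally $C^{8+\alpha}$ in $\Omega$
by (\ref{reg}), and hence so are $F$ and $F^{-1}$. To treat the boundary,
let $G_2>0$ be a Dirichlet Green function of $-\Delta_{g_2}$ in $\Omega$,
and put $G_1=G_2\circ F$. Near $\partial\Omega$ each $G_j$ is positive and
$g_j$-harmonic, and it vanishes continuously on $\partial\Omega$. By
Schauder theory and Hopf's lemma, $G_j$ is $C^{8+\alpha}$ up to
$\partial\Omega$ and has nonzero gradient there.

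Together with their local harmonic conjugates, $G_1$ and $G_2$ therefore
define $C^{8+\alpha}$ boundary charts at $x\in\partial\Omega$ and at
$F(x)$. In these charts the conformal map $F$ is a translation. So $F$ is
a $C^{8+\alpha}$ diffeomorphism of $\ol\Omega$, and $g_2=\beta F_*g_1$
with a positive $\beta\in C^{7+\alpha}(\ol\Omega)$.

\medskip\noindent{\it Step 4. Conclusion.}
The operator $K=\beta^{-1}F_*L_1$ has metric $g_2$ and satisfies
(\ref{reg}). Since $F$ fixes $\gamma$, and since equality of the data on
$\tG$ implies equality on $\gamma$,
$$
\mathcal C(K,\gamma)=\mathcal C(L_1,\gamma)=\mathcal C(L_2,\gamma).
$$
Theorem \ref{fixed}, with $\gamma$ as the measurement set, gives
$L_2=\theta^{-1}K\theta$ with $\theta=1$ and $\partial_\nu\theta=0$ on
$\gamma$. By Proposition \ref{arc}, the boundary conditions on $F$ and
$\theta$ hold on all of $\tG$. \qed

\section{Appendix}

We return to the notations of Section 2. The following facts come from
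the duality argument of Lax and Malgrange; see \cite{Lax}.

\begin{proposition}\label{runge}
In {\rm A)} and {\rm B)} assume that $X$ is Lipschitz.

\noindent{\bf A)} If $f\in L^2(N)$ and $\int_Nfu\,dV=0$ for all
$u\in\mathcal S(L)$, then $f=L^tw$ for some $w\in\mathcal D$.

\noindent{\bf B)} For $p\in N$, the map $u\mapsto(u(p),\nabla u(p))$ takes
$\mathcal S(L)$ onto $\C^3$.

\noindent{\bf C)} The weights separate the points of $\ol N$.

\noindent{\bf D)} Let $Q\subset N$ be a closed disc. Every real function
which is $g$-harmonic near $Q$ is a uniform limit of weights on $Q$.
\end{proposition}

\begin{proof}
The range of $L:\mathcal V\to L^4(N)$ contains the range of the Dirichlet
problem. So it has finite codimension and is closed. Every bounded
functional $\ell$ on $\mathcal V$ which annihilates $\mathcal S(L)$ is
therefore of the form
\begin{equation}\label{dual}
\ell(v)=\int_NwLv\,dV,\qquad w\in L^{4/3}(N).
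\end{equation}
The same is true with $L,\mathcal V,\mathcal S(L)$ replaced by
$\Delta_g,\mathcal V',\mathcal W(g)$, where
$$
\mathcal V'=\{v\in W^{2,4}(N;\R):\partial_{\nu_g}v|_{\partial M}=0\},
$$
because $\Delta_g$ maps $\mathcal V'$ onto $L^4(N;\R)$.

For A) take $\ell(v)=\int fv\,dV$. If $s$ is large, the Dirichlet problems
for $L-s$ and $L^t-s$ are uniquely solvable in $W^{2,r}(N)$ for
$r=4/3,2,4$. Using (\ref{dual}) with $v|_{\partial N}=0$, we find that
$$
w=(L^t-s)^{-1}(f-sw).
$$
Hence $w\in W^{2,4/3}(N)\subset L^2(N)$, and then
$w\in H^2(N)\cap H^1_0(N)$ with $L^tw=f$. Green's formula reduces
(\ref{dual}) to $\int_\Sigma v\,\partial_{\nu_g}w\,d\sigma=0$ for all
$v\in\mathcal V$. Thus $w\in\mathcal D$.

Now let $Q$ be a finite subset of $\ol N$ or a closed disc in $N$. In
either version of (\ref{dual}), suppose that $\ell$ is supported in $Q$,
and extend $w$ by zero to $\omega$. Then $L^tw=0$ in the sense of
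distributions in the connected set $M\setminus Q$. By interior regularity
(in isothermal coordinates) $w$ is in $H^2_{\rm loc}$ there, and by unique
continuation it vanishes there. Therefore
$$
\ell(v)=\int_QwLv\,dV .
$$

If $Q$ is finite, this gives $\ell=0$. Taking
$\ell(v)=av(p)+b\cdot\nabla v(p)$ on $\mathcal V$, we get B). Taking
$\ell(v)=v(x)-v(y)$ on $\mathcal V'$, we get C), since $\mathcal V'$
separates the points of $\ol N$.

If $Q$ is a disc, we see that a measure on $Q$ which annihilates the
weights also annihilates every function harmonic near $Q$. Now D) follows
from the Hahn--Banach theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} K. Astala and L. P\"aiv\"arinta, {\it Calder\'on's inverse
conductivity problem in the plane}, Ann. of Math. {\bf163} (2006),
265--299.

\bibitem{Bu} A. L. Bukhgeim, {\it Recovering a potential from Cauchy data
in the two-dimensional case}, J. Inverse Ill-Posed Probl. {\bf16} (2008),
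19--33.

\bibitem{C} A. P. Calder\'on, {\it On an inverse boundary value problem},
Seminar on Numerical Analysis and its Applications to Continuum Physics,
Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and
G. Uhlmann, {\it The anisotropic Calder\'on problem and its
linearizations from local boundary measurements}, arXiv:2612.32591.

\bibitem{CLT} C. I. C\^arstea, T. Liimatainen and L. Tzou, {\it The
Calder\'on problem on Riemannian surfaces and of minimal surfaces},
arXiv:2406.16944.

\bibitem{F} A. Feizmohammadi, {\it The planar Calder\'on problem for
$L^p$ potentials}, arXiv:2609.28047.

\bibitem{FK} A. Feizmohammadi and K. Krupchyk, {\it Complex geometric
optics and the local Calder\'on problem}, arXiv:2612.48908.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

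\bibitem{Gr} P. Grisvard, {\it Elliptic Problems in Nonsmooth Domains},
Pitman, 1985, Chapter 2.

\bibitem{GTz} C. Guillarmou and L. Tzou, {\it Identification of a
connection from Cauchy data on a Riemann surface with boundary}, Geom.
Funct. Anal. {\bf21} (2011), 393--418.

\bibitem{H} B. Harrach, {\it The planar Calder\'on problem with local
boundary measurements}, arXiv:2612.41631.

\bibitem{Ho1} L. H\"ormander, {\it An Introduction to Complex Analysis in
Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Ho2} L. H\"ormander, {\it The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

\bibitem{IUY0} O. Yu. Imanuvilov, G. Uhlmann and M. Yamamoto, {\it The
Calder\'on problem with partial data in two dimensions}, J. Amer. Math.
Soc. {\bf23} (2010), 655--691.

\bibitem{IUY} O. Yu. Imanuvilov, G. Uhlmann and M. Yamamoto, {\it Partial
Cauchy data for general second order elliptic operators in two
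dimensions}, Publ. Res. Inst. Math. Sci. {\bf48} (2012), 971--1055.
Statements and numbers are quoted from arXiv:1010.5791.

\bibitem{LLS} M. Lassas, T. Liimatainen and M. Salo, {\it The Poisson
embedding approach to the Calder\'on problem}, Math. Ann. {\bf377}
(2020), 19--67.

\bibitem{LU} M. Lassas and G. Uhlmann, {\it On determining a Riemannian
manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup.
{\bf34} (2001), 771--787.

\bibitem{Lax} P. D. Lax, {\it A stability theorem for solutions of
abstract differential equations, and its application to the study of the
local behavior of solutions of elliptic equations}, Comm. Pure Appl.
Math. {\bf9} (1956), 747--766.

\bibitem{N} A. Nachman, {\it Global uniqueness for a two-dimensional
inverse boundary value problem}, Ann. of Math. {\bf143} (1996), 71--96.

\bibitem{O} OpenAI, {\it Smooth anisotropic uniqueness in the Calder\'on
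problem from one boundary patch}, preprint, 2026, github.com/openai/math.

\bibitem{Tz} L. Tzou, {\it The reflection principle and Calder\'on
problems with partial data}, arXiv:1602.03274.

\bibitem{V} I. N. Vekua, {\it Generalized Analytic Functions}, Pergamon,
1962.

\end{thebibliography}
\end{document}
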